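\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\HOM}{\mathit{Hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ChX}{\mathrm{Ch}(\mathfrak{Qco}(X))}

\begin{document}

\title[A direct construction of the projective stable category]{A direct construction of the projective stable category of a coherent scheme}
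\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Estrada and Gillespie: the $\mathbf F$-totally acyclic complexes of flat sheaves on a semi-separated coherent scheme are the cofibrant objects of an abelian model structure, whose homotopy category in the affine case is the stable category of Ding projective modules. The model category axioms are checked directly. Neither Hovey's correspondence nor Neeman's theorem on complexes of flat modules is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative coherent ring. An exact complex $P$ of projective $R$-modules is \emph{firmly acyclic} if $\Hom_R(P,L)$ is exact for every flat module $L$, and the cycles of such complexes are the \emph{Ding projective} modules. Dividing out the maps that factor through a projective gives the homotopy category, or \emph{stable category}, of Ding projective modules. This is the projective stable module category of Bravo, Gillespie and Hovey \cite[Section~8]{BGH}. A scheme usually has too few projective sheaves to imitate the definition, but Murfet and Salarian \cite{MS} showed in the noetherian case that complexes of flat sheaves can take their place. Estrada and Gillespie \cite{EG} carried this over to coherent schemes by means of a model structure. Our purpose is to give a simpler proof of their main theorem.

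We first fix the language. A scheme is \emph{coherent} if it is quasi-compact and the ring $\cO(U)$ is coherent for each affine open $U$. An exact complex $F$ of flat quasi-coherent sheaves is \emph{$\mathbf F$-totally acyclic} (resp.\ \emph{AC-acyclic}) if $M\otimes_{\cO(U)}F(U)$ is exact for each affine open $U$ and each injective (resp.\ absolutely clean) $\cO(U)$-module $M$. The cycles of $\mathbf F$-totally acyclic complexes are the \emph{Gorenstein flat} sheaves. A complex is \emph{categorically flat} if it is exact with flat cycles.

\begin{theorem}[{\cite[Theorem~1.2]{EG}}]\label{thm-main}
Let $X$ be a semi-separated coherent scheme.
\begin{enumerate}
\item For an exact complex of flat quasi-coherent sheaves, being AC-acyclic, being $\mathbf F$-totally acyclic, and having Gorenstein flat cycles are equivalent.
\item These complexes are the cofibrant objects of a cofibrantly generated abelian model structure on $\ChX$ whose trivially cofibrant objects are the categorically flat complexes.
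\item When $X=\Spec R$, its homotopy category is equivalent to the stable category of Ding projective $R$-modules.
\end{enumerate}
\end{theorem}

It helps to recall what goes into the proof in \cite{EG}. Part (2) starts from two complete hereditary cotorsion pairs. One is quoted from the construction of the flat model structure, and the other comes from a study of pure subcomplexes, first for modules and then for sheaves. Once their cores are shown to agree, a theorem of Gillespie \cite{G15} produces a thick class of trivial objects, and Hovey's correspondence \cite{H02} produces the model structure. Part (3) uses Neeman's theorem \cite{N} that a complex of flat modules is categorically flat exactly when all maps to it from complexes of projectives are null homotopic. It also uses three theorems of \cite{BGH}: the existence of a projective model structure on complexes, the agreement of AC-acyclicity with firm acyclicity, and a Quillen equivalence with a model structure on modules.

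Later work has widened the scope of these methods. The Gorenstein flat model structures of \cite{EIP,CET21} are again built from \cite{G15} and \cite{H02}, and Di, Li and Liang \cite{DLL} extend that construction to weak factorization systems. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Section~4]{SS} use definable classes to compare projective and flat models for modules over any ring. The proof below uses none of these results, and no result of \cite{EG} or \cite{BGH}. Its main tool is the small object argument. Two changes make this possible.

The first is in the definition of weak equivalences. In \cite{H02} and \cite{DLL} they are defined as certain composites, and the two-out-of-three axiom is then the main difficulty; see Hovey's comments in \cite[Section~2]{H07}. Here they are the maps inverted by the functors $Y\mapsto[F,\widehat Y]$, where $F$ is cofibrant, $\widehat Y$ is a fibrant replacement, and brackets denote chain homotopy classes. Two-out-of-three is now automatic. It only remains to see which fibrations are weak equivalences, and one use of the snake lemma settles that. No thick class is constructed and no cores are compared. The definition is borrowed from right Bousfield localization \cite{Hi}, whose connection with abelian model structures is due to Becker \cite{Be}.

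The second change is that we never ask about arbitrary complexes of projectives. For (3) it is enough to approximate each cofibrant complex by \emph{one} well chosen complex of projectives. We build it from duals of free resolutions of finitely presented modules, the complexes that J{\o}rgensen \cite{J} and Neeman \cite{N} use as compact generators. Mapping out of these computes a tensor product, so the required orthogonality holds by construction. The classical comparison lemma for complete resolutions then gives firm acyclicity, full faithfulness, and the passage from complexes to modules.

Section~\ref{sec-prelim} lists the standard facts that we assume. Section~\ref{sec-modules} treats complexes of modules and is needed only for part (3). Section~\ref{sec-sheaves} proves part (1) and constructs the factorizations. In Section~\ref{sec-models} we build the model structure and finish the proof of Theorem~\ref{thm-main}. The localization sequence of \cite[Corollary~1.3]{EG} comes out of the same construction; see Corollary~\ref{cor-localization}.

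\section{Preliminaries}\label{sec-prelim}

Rings are commutative, complexes are unbounded, and differentials lower degree.

\subsection{Chain complexes}\label{subsec-complexes}
We work in a Grothendieck category. The sphere $S^n(L)$ is $L$ placed in degree $n$, and the disk $D^n(L)$ is the identity of $L$ placed in degrees $n$ and $n-1$. We write $\HOM(Y,Z)$ for the total Hom complex of abelian groups and $[Y,Z]$ for the group of chain homotopy classes, so that $H_n\HOM(Y,Z)=[\Sigma^nY,Z]$. One has $\Ext^1(D^n(L),K)\cong\Ext^1(L,K_n)$, and the degreewise split extensions $0\to K\to Y\to F\to0$ are classified by $[\Sigma^{-1}F,K]$; see \cite[Lemmas~2.1 and~3.1]{G04}. The mapping cylinder factors a chain map as a monomorphism, whose cokernel is the mapping cone, followed by a chain homotopy equivalence. For a class $\cC$ of complexes, $\cC^\perp$ consists of the complexes $K$ with $\Ext^1(F,K)=0$ for all $F\in\cC$.

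\subsection{Model structures and the small object argument}\label{subsec-models}
A model structure is \emph{abelian} if its cofibrations are the monomorphisms with cofibrant cokernel and its fibrations are the epimorphisms with fibrant kernel. In any model category, the morphisms in the homotopy category from a cofibrant object to a fibrant one are the homotopy classes of maps, and any one cylinder object may be used to compute them \cite[Corollary~1.2.6 and Theorem~1.2.10]{H99}.

Let $I$ be a set of maps in a Grothendieck category. Then $I$-cell denotes the transfinite compositions of pushouts of maps in $I$, and $I$-inj denotes the maps with the right lifting property against $I$, or equivalently against $I$-cell. The category is locally presentable, so the small object argument \cite[Theorem~2.1.14]{H99} applies: every map factors functorially as a map in $I$-cell followed by a map in $I$-inj. A map of complexes of abelian groups has the right lifting property against all the inclusions $S^{n-1}(\Z)\to D^n(\Z)$ if and only if it is a surjective quasi-isomorphism \cite[Propositions~2.3.4 and~2.3.5]{H99}.

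\subsection{Flat modules and character modules}\label{subsec-flat}
We refer to \cite{EJ} for the following. A pure submodule of a flat module is flat, with flat quotient. Put $M^+=\Hom_\Z(M,\mathbb Q/\Z)$. The map $M\to M^{++}$ is a pure monomorphism, and $M^+$ is injective when $M$ is flat. For any complex $P$, adjunction shows that
\begin{equation}\label{eq-dual}
\Hom_R(P,M^+)\text{ is exact}\iff M\otimes_RP\text{ is exact}.
\end{equation}
Over a coherent ring every finitely presented module has a resolution by finitely generated free modules. It follows that $J^+$ is flat when $J$ is injective. It also follows that the absolutely clean modules of \cite{BGH} are the absolutely pure ones, that is, the modules $N$ with $\Ext^1_R(M,N)=0$ for all finitely presented $M$.

If $F$ is an exact complex of flat modules, then $\cdots\to F_{n+2}\to F_{n+1}$ is a flat resolution of $Z_nF$, and so
\begin{equation}\label{eq-tor}
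H_{n+2}(M\otimes_RF)\cong\Tor_1^R(M,Z_nF).
\end{equation}
In particular, a complex $F$ of flat modules is categorically flat if and only if $M\otimes_RF$ is exact for every $M$.

\subsection{Quasi-coherent sheaves}\label{subsec-sheaves}
From now on $X$ is a quasi-compact semi-separated scheme, $U$ denotes an affine open subset, and all sheaves are quasi-coherent. They form a Grothendieck category on which the functors $Y\mapsto Y(U)$ are exact and preserve direct limits. Every sheaf is the directed union of its subsheaves of finite type \cite[Tag~01PG]{St}, and every sheaf is a quotient of a flat one \cite[Lemma~A.1]{EP}.

\section{Acyclic complexes over a coherent ring}\label{sec-modules}

Throughout this section $R$ is a coherent ring. Let $\cF(R)$ be the class of categorically flat complexes of $R$-modules. Let $\cA(R)$ be the class of exact complexes of flat modules that stay exact after tensoring with any injective module, and let $\cP$ be the class of exact firmly acyclic complexes of projectives. The next theorem contains all that we need about them.

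\begin{theorem}\label{thm-modules}
The following hold.
\begin{enumerate}
\item $\cP\subseteq\cA(R)$, and $[P,E]=0$ for all $P\in\cP$ and $E\in\cF(R)$.
\item The functor $Z_0$ is an equivalence from the chain homotopy category of $\cP$ to the stable category of Ding projective modules.
\item Every $A\in\cA(R)$ admits a map $P\to A$ with $P\in\cP$ and with cone in $\cF(R)$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first is the usual comparison of complete resolutions; compare \cite[Section~3]{CET20}. For an exact complex $P$, observe that $\Hom_R(P,L)$ is exact precisely when, for all $n$, every map $Z_nP\to L$ extends to $P_n$.

\begin{lemma}\label{lem-comparison}
Let $P$ be an exact complex of projectives, and let $Y$ be an exact complex such that $\Hom_R(P,Y_n)$ is exact for all $n\le0$. Then every map $g\colon Z_0P\to Z_0Y$ is induced by a chain map. A chain map $f\colon P\to Y$ is null homotopic if and only if $Z_0f$ extends to a map $P_0\to Z_0Y$.
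\end{lemma}

\begin{proof}
The hypotheses give two rules for a map $u\colon P_m\to Y_n$. If $du=0$, then $u$ has the form $dv$. If $ud=0$ and $n\le0$, then $u$ has the form $vd$.

Extend $g$ to $f_0\colon P_0\to Y_0$. Then $df_0d=0$, so the first rule produces $f_1,f_2,\dots$ and the second produces $f_{-1},f_{-2},\dots$, with $df=fd$.

If $f=dh+hd$, then $dh_0$ extends $Z_0f$. Conversely, an extension $P_0\to Z_0Y$ of $Z_0f$ has the form $dh_0$, and $(f_0-dh_0)d=0$. The first rule now solves $dh_n=f_n-h_{n-1}d$ for $n=1,2,\dots$, and the second solves $h_{n-1}d=f_n-dh_n$ for $n=0,-1,\dots$.
\end{proof}

\begin{lemma}\label{lem-cells}
Every complex $A$ of flat modules admits a map $p\colon P\to A$ with cone in $\cF(R)$, where $P$ is a complex of free modules with $[P,E]=0$ for all $E\in\cF(R)$.
\end{lemma}

\begin{proof}
Let $M$ run through the finitely presented modules, up to isomorphism. Choose a resolution $Q\to M$ by finitely generated free modules and put $T_M=\Hom_R(Q,R)$. For any complex $Y$, the complex $\HOM(T_M,Y)$ is the product totalization of the double complex $Q_i\otimes_RY_j$. The augmentation thus gives a natural map
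\begin{equation}\label{eq-cells}
\HOM(T_M,Y)\longrightarrow M\otimes_RY.
\end{equation}
This is a quasi-isomorphism when $Y$ consists of flat modules. Indeed, put $Q_{-1}=M$. Up to a shift, the cone is the product totalization of a double complex which vanishes for $i<-1$ and whose differential $d'$ in the $i$-direction is exact. Write $d''$ for the other differential. Given a cycle $(x_i)$, the equations $d'y_{i+1}=x_i-d''y_i$ can be solved one after another, starting from $y_{-1}=0$. So the cone is exact.

Let $I$ be the set of inclusions $T_M\otimes_\Z S^{n-1}(\Z)\to T_M\otimes_\Z D^n(\Z)$. By adjunction, a map $q$ is in $I$-inj if and only if every $\HOM(T_M,q)$ is a surjective quasi-isomorphism. Factor $0\to A$ as a map $0\to P$ in $I$-cell followed by a map $p$ in $I$-inj. The maps in $I$ are injective with degreewise free cokernel, so each $P_n$ is free. By \eqref{eq-cells}, $M\otimes_Rp$ is a quasi-isomorphism for finitely presented $M$, and hence for all $M$ by passage to direct limits. So the cone of $p$ is in $\cF(R)$.

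Now let $E\in\cF(R)$, and let $q\colon C\to E$ be the degreewise split epimorphism from the cone $C$ of the identity of $\Sigma^{-1}E$. By \eqref{eq-cells}, each $\HOM(T_M,q)$ is a surjection between exact complexes, so $q$ is in $I$-inj. Every map $P\to E$ therefore lifts to the contractible complex $C$, and is null homotopic.
\end{proof}

In part (3) below, the device of resolving a flat module by double character modules comes from \cite{MS} and \cite{BGH}.

\begin{proof}[Proof of Theorem~\ref{thm-modules}]
(1) The inclusion follows from \eqref{eq-dual}, since $J^+$ is flat for injective $J$. As $Z_0E$ is flat, every map $Z_0P\to Z_0E$ extends to $P_0$. So $[P,E]=0$ by Lemma~\ref{lem-comparison}.

(2) For $P\in\cP$, a map out of $Z_0P$ extends to $P_0$ if and only if it factors through a projective. So Lemma~\ref{lem-comparison} says that $Z_0$ is well defined, full and faithful. It is essentially surjective by definition.

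(3) Take $P\to A$ from Lemma~\ref{lem-cells}. Its cone is in $\cF(R)$, so $P\in\cA(R)$. We must show that $\Hom_R(P,L)$ is exact for each flat $L$. The pure embedding $L\to L^{++}$ has flat target, and hence flat cokernel. Iterating gives a categorically flat complex
\[
E=(0\to L\to J_0^+\to J_{-1}^+\to\cdots)
\]
with $L$ in degree $1$ and each $J_n$ injective. By \eqref{eq-dual}, Lemma~\ref{lem-comparison} applies to $P$ and $E$. Thus any map $g\colon Z_0P\to L=Z_0E$ is induced by a chain map $P\to E$. That chain map is null homotopic by the choice of $P$, so $g$ extends to $P_0$. The same argument applies to each shift of $P$.
\end{proof}

\section{Acyclicity classes of complexes of sheaves}\label{sec-sheaves}

We now pass to the scheme $X$. The aim of this section is Proposition~\ref{prop-factor}, which will supply both factorizations of the model structure. We begin with a variant of \cite[Definition~6.4]{EG} that allows a whole class of test modules.

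\begin{definition}\label{def-class}
Choose a class $\mathcal T_U$ of $\cO(U)$-modules for each $U$. The associated \textbf{acyclicity class} consists of the complexes $F$ of flat sheaves for which $M\otimes_{\cO(U)}F(U)$ is exact whenever $M\in\mathcal T_U$. For an acyclicity class $\cC$, a \textbf{$\cC$-monomorphism} is a monomorphism with cokernel in $\cC$, and a \textbf{$\cC^\perp$-epimorphism} is an epimorphism with kernel in $\cC^\perp$.
\end{definition}

An acyclicity class is closed under shifts, direct summands and direct limits. It is closed under extensions and kernels of epimorphisms, because tensoring preserves a short exact sequence that ends in a flat module. It contains all direct sums of disks on flat sheaves, so every complex is a quotient of one of its members.

\subsection{The two main examples}
Let $\cF$ be the acyclicity class obtained by testing with all modules. Let $\cA$ be the one obtained by testing with $\cO(U)$ and the injective modules. Thus $\cF\subseteq\cA$, and $\cA$ is the class of $\mathbf F$-totally acyclic complexes. For modules, part (2) of the next lemma is due to Mao and Ding \cite[Lemma~2.8]{MD}.

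\begin{lemma}\label{lem-classes}
The following hold.
\begin{enumerate}
\item $\cF$ (resp.\ $\cA$) is the class of exact complexes of flat sheaves with flat (resp.\ Gorenstein flat) cycles.
\item If $X$ is coherent, then $\cA$ is the class of exact AC-acyclic complexes.
\item If $X=\Spec R$ is coherent, then taking global sections identifies $\cF$ with $\cF(R)$ and $\cA$ with $\cA(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq-tor}, an exact complex $F$ of flat sheaves passes the test $M$ if and only if $\Tor_1(M,Z_nF(U))=0$ for all $n$. This proves the claim for $\cF$. It also shows that $\Tor_1(J,G(U))=0$ for injective $J$ and Gorenstein flat $G$, and hence that $F\in\cA$ if its cycles are Gorenstein flat. The converse holds by definition.

(2) Injective modules are absolutely pure. Conversely, embed an absolutely pure module $N$ in an injective $J$, and write $J/N$ as a direct limit of finitely presented modules. Pulling back $J\to J/N$ to these modules expresses $N\to J$ as a direct limit of split monomorphisms. So $H_n(N\otimes F(U))$ embeds in $H_n(J\otimes F(U))$, which is zero for $F\in\cA$.

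(3) For an $\cO(U)$-module $M$ we have $M\otimes_{\cO(U)}F(U)\cong M\otimes_RF(X)$. Since $R\to\cO(U)$ is flat, an injective $\cO(U)$-module is injective over $R$. So it suffices to test with $U=X$.
\end{proof}

\subsection{Factorizations}
Fix an infinite cardinal $\kappa$ that bounds both the number of affine opens and the cardinality of each $\cO(U)$. Call a complex $S$ \emph{small} if $|S_n(U)|\le\kappa$ for all $n$ and $U$. Up to isomorphism the small complexes form a set. They are closed under subcomplexes, quotients, and sums of at most $\kappa$ terms. A subsheaf $G\subseteq Y_n$ of finite type generates a small subcomplex $G\to dG$, so every complex $Y$ is the directed union of its small subcomplexes.

The next lemma is the cardinality argument familiar from the flat cover theorem \cite{BEE}, applied to terms and homology at the same time.

\begin{lemma}\label{lem-small}
Let $\cC$ be an acyclicity class. Every nonzero $F\in\cC$ has a nonzero small subcomplex $S$ with $S\in\cC$ and $F/S\in\cC$.
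\end{lemma}

\begin{proof}
Let $\Phi(Y)$ be the direct sum of all terms and all homology groups of the complexes $M\otimes_{\cO(U)}Y(U)$, where $U$ varies and $M$ runs through the finitely presented $\cO(U)$-modules up to isomorphism. The functor $\Phi$ preserves direct limits, and $|\Phi(S)|\le\kappa$ when $S$ is small.

Start with any nonzero small $S_{(0)}\subseteq F$. Each element of the kernel of $\Phi(S_{(0)})\to\Phi(F)$ dies in a larger small subcomplex, so all of them die in a single one, $S_{(1)}$. Repeat this, and put $S=\bigcup_{i<\omega}S_{(i)}$. Then $S$ is small and $\Phi(S)\to\Phi(F)$ is injective. In other words, $M\otimes S(U)\to M\otimes F(U)$ is injective, and injective on homology, for finitely presented $M$. By passage to direct limits this holds for all $M$. The first property says that $S_n(U)$ is pure in $F_n(U)$, so $S$ and $F/S$ consist of flat sheaves. The second gives $S\in\cC$, and the long exact homology sequence gives $F/S\in\cC$.
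\end{proof}

The step from here to factorizations follows Hovey \cite[Sections~4 and~6]{H02} and Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SaS}. We give it in full.

\begin{proposition}\label{prop-factor}
Let $\cC$ be an acyclicity class, and let $I$ be a set of representatives for the $\cC$-monomorphisms between small complexes. Then $I$-cell is the class of $\cC$-monomorphisms, and $I$-inj is the class of $\cC^\perp$-epimorphisms. In particular, every map factors functorially as a $\cC$-monomorphism followed by a $\cC^\perp$-epimorphism.
\end{proposition}

\begin{proof}
Maps in $I$-cell are $\cC$-monomorphisms, since $\cC$ is closed under extensions and direct limits. Conversely, let $Y\subsetneq Z$ with $Z/Y\in\cC$. Lemma~\ref{lem-small} gives $Y\subsetneq Y'\subseteq Z$ with $Y'/Y$ small and with $Y'/Y$ and $Z/Y'$ in $\cC$. Lifting the sections of $Y'/Y$ over affine opens, we find a small $S\subseteq Y'$ with $Y+S=Y'$. Then $Y\to Y'$ is a pushout of $Y\cap S\to S$, which is isomorphic to a map in $I$. Continue from $Y'$, taking unions at limit ordinals. The quotient of $Z$ stays in $\cC$ by closure under direct limits, so the chain eventually reaches $Z$.

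Let $p\colon Y\to Z$ be in $I$-inj, with kernel $K$. An epimorphism onto $Z$ from a member of $\cC$ lifts through $p$, so $p$ is an epimorphism. The map $K\to0$ is a pullback of $p$, so it is in $I$-inj. Hence every $\cC$-monomorphism out of $K$ splits, which means that $K\in\cC^\perp$.

Conversely, let $p\colon Y\to Z$ be an epimorphism with kernel $K\in\cC^\perp$, and consider a commutative square from a $\cC$-monomorphism $A\to B$ to $p$. Both $A$ and $K$ embed in $E=B\times_ZY$, and the exact sequence $0\to K\to E/A\to B/A\to0$ splits. So there is a retraction $r\colon E\to K$ vanishing on $A$. Its kernel contains $A$ and maps isomorphically to $B$, and $B\cong\ker r\to Y$ is the required lift.
\end{proof}

Finally, we translate $\Ext$-orthogonality into chain homotopy.

\begin{lemma}\label{lem-perp}
Let $\cB\subseteq\cC$ be acyclicity classes and let $K\in\cB^\perp$.
\begin{enumerate}
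\item $\Ext^1(L,K_n)=0$ for every flat sheaf $L$ and every $n$.
\item $K\in\cC^\perp$ if and only if $[F,K]=0$ for all $F\in\cC$.
\item Every $\cB$-monomorphism $Y\to Z$ induces a bijection $[Z,K]\to[Y,K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $D^n(L)\in\cB$. It shows that for $F\in\cC$ every extension of $F$ by $K$ is degreewise split. So $\Ext^1(F,K)\cong[\Sigma^{-1}F,K]$, which gives (2). By (1) again, the sequence
\[
0\to\HOM(Z/Y,K)\to\HOM(Z,K)\to\HOM(Y,K)\to0
\]
is exact. Its first term is an exact complex by (2) with $\cC=\cB$, and (3) follows.
\end{proof}

\section{The model structures and their homotopy categories}\label{sec-models}

Any two nested acyclicity classes now give a model structure. For $\cB=\cF$ this recovers the existence statement of \cite[Theorem~7.1]{EG}.

\begin{theorem}\label{thm-model}
Let $\cB\subseteq\cC$ be acyclicity classes. There is a cofibrantly generated abelian model structure $\cM(\cC,\cB)$ on $\ChX$ with cofibrant objects $\cC$, trivially cofibrant objects $\cB$, and fibrant objects $\cB^\perp$. For $F\in\cC$ and $K\in\cB^\perp$, the morphisms $F\to K$ in its homotopy category are given by $[F,K]$.
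\end{theorem}

\begin{proof}
For each complex $Y$, factor $Y\to0$ to get a $\cB$-monomorphism $\eta_Y\colon Y\to\widehat Y$ with $\widehat Y\in\cB^\perp$. By Lemma~\ref{lem-perp}(3), a map $f\colon Y\to Z$ determines a unique homotopy class $\widehat f\colon\widehat Y\to\widehat Z$ with $\widehat f\eta_Y$ homotopic to $\eta_Zf$. So $Y\mapsto\widehat Y$ is a functor on the chain homotopy category. Take the cofibrations to be the $\cC$-monomorphisms and the fibrations to be the $\cB^\perp$-epimorphisms. Call $f$ a weak equivalence if
\[
[F,\widehat f\,]\colon[F,\widehat Y]\to[F,\widehat Z]\quad\text{is bijective for all }F\in\cC.
\]
The two-out-of-three and retract axioms are clear.

By Yoneda's lemma, a map between objects of $\cB^\perp$ is a chain homotopy equivalence if it is inverted by $[-,K]$ for all $K\in\cB^\perp$. By Lemma~\ref{lem-perp}(3) this applies to $\widehat f$ when $f$ is a $\cB$-monomorphism, and to $\eta_Y$ when $Y\in\cB^\perp$. Therefore:
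\begin{enumerate}
\item[(a)] $\cB$-monomorphisms and chain homotopy equivalences are weak equivalences;
\item[(b)] a map $f$ between objects of $\cB^\perp$ is a weak equivalence if and only if $[F,f]$ is bijective for all $F\in\cC$.
\end{enumerate}

We claim that the trivial fibrations are the $\cC^\perp$-epimorphisms. The latter are fibrations, since $\cC^\perp\subseteq\cB^\perp$. So let $p\colon Y\to Z$ be any fibration, with kernel $K$. Factor $\eta_Zp$ as a $\cB$-monomorphism $j$ followed by a fibration $p'$. This gives a diagram
\[
\begin{CD}
0@>>>K@>>>Y@>p>>Z@>>>0\\
@. @VVkV @VVjV @VV{\eta_Z}V @.\\
0@>>>K'@>>>Y'@>{p'}>>\widehat Z@>>>0
\end{CD}
\]
with exact rows, whose bottom row lies in $\cB^\perp$. By the snake lemma, the cokernel of $k$ is the kernel of the epimorphism $Y'/Y\to\widehat Z/Z$, so it lies in $\cB$. Thus all three vertical maps are $\cB$-monomorphisms, and hence weak equivalences. For $F\in\cC$, the functor $\HOM(F,-)$ keeps the bottom row exact by Lemma~\ref{lem-perp}(1). Since $\cC$ is closed under shifts, (b) and the long exact sequence give
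\begin{align*}
p\text{ is a weak equivalence}
&\iff [F,p']\text{ is bijective for all }F\in\cC\\
&\iff [F,K']=0\text{ for all }F\in\cC\\
&\iff [F,K]=0\text{ for all }F\in\cC.
\end{align*}
By Lemma~\ref{lem-perp}(2) the last condition says that $K\in\cC^\perp$. This proves the claim.

Next, the trivial cofibrations are the $\cB$-monomorphisms. One inclusion is (a). For the other, factor a trivial cofibration $i$ as a $\cB$-monomorphism $j$ followed by a fibration $p$. Then $p$ is a weak equivalence, so it is a $\cC^\perp$-epimorphism. Hence $i$ lifts against $p$ and is a retract of $j$.

Proposition~\ref{prop-factor}, applied to $\cC$ and to $\cB$, now gives the lifting and factorization axioms and the two generating sets. The model structure is abelian by definition.

Finally, let $F\in\cC$. The mapping cylinder of $1_F$ contains $F\oplus F$ with quotient $\Sigma F\in\cC$, and its projection to $F$ is a chain homotopy equivalence. So it is a cylinder object. The homotopies it defines are the chain homotopies, which proves the last statement.
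\end{proof}

\subsection{The projective stable category}
We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Parts (1) and (2) follow from Lemma~\ref{lem-classes} and Theorem~\ref{thm-model}, the model structure being $\cM=\cM(\cA,\cF)$.

Let $X=\Spec R$, and identify sheaves with modules as in Lemma~\ref{lem-classes}(3). The complexes in $\cP$ are cofibrant by Theorem~\ref{thm-modules}(1), so there is a canonical functor from the chain homotopy category of $\cP$ to $\Ho(\cM)$. By Theorem~\ref{thm-modules}(2) it suffices to show that this functor is an equivalence.

Let $P,Y\in\cP$. Since $P$ consists of projectives, $\HOM(P,-)$ is an exact functor. It takes $\widehat Y/Y\in\cF$ to an exact complex by Theorem~\ref{thm-modules}(1). Hence
\[
[P,Y]\cong[P,\widehat Y]\cong\Hom_{\Ho(\cM)}(P,\widehat Y)\cong\Hom_{\Ho(\cM)}(P,Y),
\]
and the functor is fully faithful. Every object of $\Ho(\cM)$ is isomorphic to some $A\in\cA$, and Theorem~\ref{thm-modules}(3) gives a map $P\to A$ with $P\in\cP$ and cone in $\cF$. Its mapping cylinder factors it as an $\cF$-monomorphism followed by a chain homotopy equivalence. So it is a weak equivalence by (a) above, and the functor is essentially surjective.
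\end{proof}

\subsection{A localization sequence}
Two exact functors $\mathcal T'\to\mathcal T\to\mathcal T''$ form a \emph{localization sequence} if both have right adjoints, the first functor and the right adjoint of the second are fully faithful, and the essential image of the first is the kernel of the second. Let $\cD$ be the class of all complexes of flat sheaves, which is the acyclicity class with no test modules. The three model structures below have the same cofibrant and fibrant objects as the abelian model structures called $\cM_2$, $\cM_1$ and $\cM_2\backslash\cM_1$ in \cite{EG}, and so coincide with them.

\begin{corollary}[{\cite[Corollary~1.3]{EG}}]\label{cor-localization}
The left derived identity functors form a localization sequence
\[
\Ho\cM(\cA,\cF)\longrightarrow\Ho\cM(\cD,\cF)\longrightarrow\Ho\cM(\cD,\cA),
\]
whose right adjoints are the right derived identity functors.
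\end{corollary}

\begin{proof}
Both identity functors preserve cofibrations and trivial cofibrations, so they give derived adjunctions. By Theorem~\ref{thm-model}, the three homotopy categories are equivalent to the triangulated subcategories $\cA\cap\cF^\perp$, $\cD\cap\cF^\perp$ and $\cD\cap\cA^\perp$ of the chain homotopy category. The first left derived functor and the second right derived functor become the inclusions of the outer categories in the middle one. They are therefore exact and fully faithful, and their adjoints are exact. An object of $\cD\cap\cF^\perp$ becomes zero in $\Ho\cM(\cD,\cA)$ exactly when it is trivially cofibrant there, that is, when it lies in $\cA$.
\end{proof}

\end{document}
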